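\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont,enumerate}
\usepackage[top=30mm,bottom=30mm,left=35mm,right=35mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\rew}{\mathcal{X}}
\newcommand{\Conv}{\mathcal{C}}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Ii}{I_{\mathrm{i}}}
\newcommand{\Is}{I_{\mathrm{s}}}
\newcommand{\Ji}{J_{\mathrm{i}}}
\newcommand{\Js}{J_{\mathrm{s}}}
\newcommand{\zi}{z_{\mathrm{i}}}
\newcommand{\zs}{z_{\mathrm{s}}}
\newcommand{\elli}{\ell_{\mathrm{i}}}
\newcommand{\ells}{\ell_{\mathrm{s}}}
\newcommand{\etai}{\eta_{\mathrm{i}}}
\newcommand{\etas}{\eta_{\mathrm{s}}}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
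\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of the Large Deviation Principles\\
of Discrete-Time Renewal Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Zamparo's large deviation
theorems for cumulative rewards in constrained and free pinning
models, with rewards in a real separable Banach space. The lower bound
is obtained by averaging the logarithm of a Green function over
translations, which directly produces the linear functional that
appears in the rate function. The upper bounds follow from the
inequalities of Markov and Jensen. One argument covers both models. It
uses no limit theorem, truncation, tightness, convex biconjugation, or
minimax theorem.
\end{abstract}

\section{Introduction}

\subsection{Renewals and pinning models}
\label{sec:basics}

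A {\it renewal model} records the successive occurrences of an event
and the reward that each of them brings. Let
$(S_1,X_1),(S_2,X_2),\ldots$ be independent and identically
distributed pairs under a law $\prob$ with expectation $\Ex$. The {\it
waiting time} $S_i$ belongs to $\{1,2,\ldots\}\cup\{\infty\}$, the
{\it reward} $X_i$ belongs to a real separable Banach space
$(\rew,\|\cdot\|)$, and the two need not be independent. The {\it
renewal times} are $T_i:=S_1+\cdots+S_i$, and the {\it cumulative
reward} at an integer time $t\ge0$ is
$W_t:=\sum_{i\ge1}X_i\one_{\{T_i\le t\}}$.

If $S_1=1$, then the large deviations of $W_t/t$ are the subject of
Cram\'er's theorem, which Bahadur and Zabell \cite{BaZa} proved without
moment conditions. Zamparo \cite{Z} extended their result to arbitrary
discrete waiting times and to the Gibbs measures used in the theory of
polymer pinning. The purpose of this paper is to give a simpler proof
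of his theorems.

To define the Gibbs measures, fix a real function $v$ on
$\{1,2,\ldots\}\cup\{\infty\}$, the {\it potential}. Put
$H_t:=\sum_{i\ge1}v(S_i)\one_{\{T_i\le t\}}$, and let $U_t$ be the
indicator of the event that $t$ is a renewal time, with $U_0:=1$. The
{\it pinning model} (PM) and the {\it constrained pinning model} (CPM)
are the laws $\prob_t$ and $\prob_t^c$ given by
\begin{equation*}
\frac{d\prob_t}{d\prob}:=\frac{e^{H_t}}{\Ex[e^{H_t}]}
\qquad\text{and}\qquad
\frac{d\prob_t^c}{d\prob}:=\frac{U_te^{H_t}}{\Ex[U_te^{H_t}]}.
\end{equation*}
We write $p(s):=\prob[S_1=s]$ for integers $s\ge1$ and keep the two
standing hypotheses of \cite{Z}.
\begin{assumption}[aperiodicity]
\label{ass1}
The set $\{s\ge1:p(s)>0\}$ is nonempty and its greatest common divisor
is $1$.
\end{assumption}
\begin{assumption}[extensivity]
\label{ass2}
For some $z_o\in\Rl$ we have $e^{v(s)}p(s)\le e^{z_os}$ for all
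$s\ge1$.
\end{assumption}
By assumption \ref{ass1}, every large integer is a sum of integers $s$
with $p(s)>0$. Hence $\Ex[U_te^{H_t}]>0$, and the CPM is defined, for
all large $t$.

\subsection{Statement of main results}
\label{sec:results}

For $\varphi$ in the topological dual $\rew^\star$, let
\begin{equation}
z(\varphi):=\inf\Big\{\zeta\in\Rl\,:\,
\Ex\big[e^{\varphi(X_1)+v(S_1)-\zeta S_1}\one_{\{S_1<\infty\}}\big]\le1\Big\},
\label{defz}
\end{equation}
with $\inf\emptyset:=+\infty$, and let $\dom z:=\{z<+\infty\}$. The
expectation in (\ref{defz}) is nonincreasing in $\zeta$ and, by
assumption \ref{ass1}, exceeds $1$ for very negative $\zeta$. Thus $z$
never equals $-\infty$. Assumption \ref{ass2} gives $z(0)\le
z_o+\ln2$, so $z(0)$ is finite. The rate function of the CPM is
\begin{equation*}
I(w):=\sup_{\varphi\in\rew^\star}\big\{\varphi(w)-z(\varphi)\big\}+z(0).
\end{equation*}

Given laws $\mathbb{Q}_t$ and a function $R$ on $\rew$, we say that
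the {\it lower bound} holds for a set $G$, or that the {\it upper
bound} holds for a set $F$, with rate $R$ if, respectively,
\begin{equation*}
\liminf_{t\uparrow\infty}\frac1t\ln\mathbb{Q}_t\bigg[\frac{W_t}{t}\in G\bigg]\ge-\inf_G R
\qquad\text{or}\qquad
\limsup_{t\uparrow\infty}\frac1t\ln\mathbb{Q}_t\bigg[\frac{W_t}{t}\in F\bigg]\le-\inf_F R.
\end{equation*}
The class $\Conv$ consists of the open convex sets, the closed convex
sets and, if $\dim\rew<\infty$, all Borel convex sets. General closed
sets require the condition
\begin{equation}
\dim\rew<\infty\ \text{ and }\
\Ex\big[e^{\xi\|X_1\|+v(S_1)-\zeta S_1}\one_{\{S_1<\infty\}}\big]<+\infty
\ \text{ for some }\zeta\ge0,\ \xi>0.
\label{moment}
\end{equation}
The three theorems below are theorems 1.1, 1.2, and 1.3 of \cite{Z}.
The first concerns the CPM.

\begin{theorem}
\label{th1}
Under the laws $\prob_t^c$:
\begin{enumerate}[{\upshape(a)}]
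\item $I$ is lower semicontinuous and proper convex;
\item the lower bound with rate $I$ holds for all open sets;
\item the upper bound with rate $I$ holds for all compact sets and all
  sets in $\Conv$, and for all closed sets if {\upshape(\ref{moment})}
  is satisfied.
\end{enumerate}
\end{theorem}

In the PM the last waiting time may extend far beyond $t$. Its cost is
measured by
\begin{equation*}
\elli:=\liminf_{t\uparrow\infty}\frac1t\ln\prob[S_1>t]
\qquad\text{and}\qquad
\ells:=\limsup_{t\uparrow\infty}\frac1t\ln\prob[S_1>t].
\end{equation*}

\begin{theorem}
\label{th2}
Suppose that $\ells=-\infty$. Under the laws $\prob_t$:
\begin{enumerate}[{\upshape(a)}]
\item the lower bound with rate $I$ holds for all open sets;
\item the upper bound with rate $I$ holds for all compact sets, for all
  sets in $\Conv$ if $I(0)<+\infty$, and for all closed sets if
  {\upshape(\ref{moment})} is satisfied.
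\end{enumerate}
\end{theorem}

When $\ells>-\infty$, the two bounds have the possibly different rates
\begin{align*}
\Ii(w)&:=\sup_{\varphi\in\rew^\star}\big\{\varphi(w)-z(\varphi)\vee\elli\big\}+z(0)\vee\ells,\\
\Is(w)&:=\sup_{\varphi\in\rew^\star}\big\{\varphi(w)-z(\varphi)\vee\ells\big\}+z(0)\vee\elli.
\end{align*}

\begin{theorem}
\label{th3}
Suppose that $\ells>-\infty$. Under the laws $\prob_t$:
\begin{enumerate}[{\upshape(a)}]
\item $\Ii$ and $\Is$ are lower semicontinuous and proper convex;
\item the lower bound with rate $\Ii$ holds for all open sets;
\item the upper bound with rate $\Is$ holds for all compact sets and
  all sets in $\Conv$, and for all closed sets if
  {\upshape(\ref{moment})} is satisfied.
\end{enumerate}
\end{theorem}

\subsection{Discussion}

The proof in \cite{Z} follows the plan of Bahadur and Zabell
\cite{BaZa} and of Cerf and Petit \cite{CP}. Super-additivity gives a
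weak large deviation principle for the CPM with an abstract rate
function, which is shown to be convex and lower semicontinuous. The
convex conjugate of this function is computed by combining a
Varadhan-type estimate with a truncation of the rewards to compact
convex sets. The Fenchel--Moreau theorem then identifies the rate. The
bound for convex sets rests on tightness and on compactness of closed
convex hulls. A second series of estimates, together with Sion's
minimax theorem, carries the results over to the PM.

Later work has varied the setting. Zamparo \cite{Z2} treated real
waiting times without a potential, taking the sharp Cram\'er theorem
in Banach spaces as an input. Den Hollander and Zamparo \cite{HZ}
treated random environments by means of Kingman's theorem. Logachov,
Mogulskii, and Prokopenko \cite{LMP} studied terminating processes and
pinning models with finite-dimensional rewards. For Cram\'er's theorem
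itself, Petit \cite{Petit} streamlined the infinite-dimensional proof,
again through convex tightness and duality.

The present proof never introduces an abstract rate function, so there
is nothing to identify. We replace the indicator of a ball by the
weight $e^{-k\|W_t-tw\|}$. If the weighted partition function grows at
a rate below $\zeta$, then a Green function with discount $\zeta$ is
finite. This function is superharmonic and its logarithm is Lipschitz.
Averaging the logarithm over translations yields a linear functional
$\varphi$ with $z(\varphi)\le\zeta+\varphi(w)$, which is the inequality
that the lower bound requires. In the PM the same Green function is
superharmonic for a second measure, and the same $\varphi$ therefore
also satisfies $\elli\le\zeta+\varphi(w)$. This observation replaces
the minimax argument. Cram\'er's theorem is not used, and is recovered
as the case $S_1=1$, $v=0$.

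Several ingredients are borrowed. Super-multiplicativity at renewal
times, the renewal equation, and the decomposition at the last renewal
are all used in \cite{Z}. Concave Lipschitz test functions are
familiar from Bryc's method, and the covering of a compact set is
standard; see \cite[Sections 4.4 and 4.5]{DZ}. The barycenter argument
for convex sets is in the spirit of Csisz\'ar \cite{Csiszar}. The link
between positive harmonic functions and exponentials goes back to
Choquet and Deny \cite{CD}. The device of averaging logarithms and
applying Jensen's inequality to obtain a homomorphism appears in Roblin
\cite{Roblin}. The closest form we know is that of Dougall and Sharp
\cite[Section 5]{DS}, who use it to compute spectral radii of random
walks on amenable groups. Lemma \ref{lem:average} is a Banach space
version, with the Ces\`aro averages of the Markov--Kakutani theorem in
place of an invariant mean. Our contribution is proposition
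\ref{prop:smooth}, which turns this device into a large deviation lower
bound, and the resulting joint treatment of the three theorems. We have
not found this route in the literature.

\section{Proof of theorems \ref{th1}, \ref{th2}, and \ref{th3}}

Section \ref{sec:common} puts the two models in a common form. Sections
\ref{sec:lower} and \ref{sec:upper} prove the lower and upper bounds
before normalization, and Section \ref{sec:points} reads off the
theorems.

\subsection{Renewal equation and a common form of the two models}
\label{sec:common}

For $s\ge1$ and $t\ge0$ consider the finite Borel measures on $\rew$
\begin{equation*}
\alpha_s:=e^{v(s)}\,\prob[S_1=s,\,X_1\in\cdot\,]
\qquad\text{and}\qquad
m_t:=\Ex\big[\one_{\{W_t\in\cdot\}}U_te^{H_t}\big].
\end{equation*}
Then $m_0=\delta_0$. For $t\ge1$, independence shows that $m_t$ is the
sum of the convolutions $\alpha_{s_1}*\cdots*\alpha_{s_n}$ over all
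finite sequences of positive integers with $s_1+\cdots+s_n=t$. Sorting
the sequences by their first entry gives the renewal equation
\begin{equation}
m_t=\sum_{s=1}^t\alpha_s*m_{t-s}\qquad(t\ge1).
\label{renewal}
\end{equation}
Keeping only the sequences that have $\tau$ as a partial sum gives
\begin{equation}
m_{\tau+\tau'}\ge m_\tau*m_{\tau'}\qquad(\tau,\tau'\ge0).
\label{super}
\end{equation}

Set $q_j:=\one_{\{j=0\}}$ in the CPM and $q_j:=\prob[S_1>j]$ in the PM.
In both cases $1=q_0\ge q_1\ge\cdots\ge0$, and the law of $W_t$ in the
model is $\nu_t/\nu_t(\rew)$ with
\begin{equation*}
\nu_t:=\sum_{j=0}^tq_j\,m_{t-j}.
\end{equation*}
For the PM, let $t-j$ be the last renewal time not exceeding $t$, or
$0$ if there is none. Then $(W_t,H_t)=(W_{t-j},H_{t-j})$, and the next
waiting time must exceed $j$, which contributes the independent factor
$q_j$.

Let $\etai$ and $\etas$ be the lower and upper limits of $(1/j)\ln
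q_j$. They both equal $-\infty$ in the CPM, and they equal $\elli$ and
$\ells$ in the PM. Put $\zi:=z\vee\etai$, $\zs:=z\vee\etas$, and
\begin{equation*}
\Ji(w):=\sup_{\varphi\in\dom z}\big\{\varphi(w)-\zi(\varphi)\big\},
\qquad
\Js(w):=\sup_{\varphi\in\dom z}\big\{\varphi(w)-\zs(\varphi)\big\}.
\end{equation*}
Finally, for real $c$ put $Q_t(c):=\sum_{j=0}^tq_je^{-cj}$.

\begin{lemma}
\label{lem:moment}
For every real $c\ge\etas$ we have $(1/t)\ln Q_t(c)\to0$. For every
$\varphi\in\dom z$ and $t\ge0$,
\begin{equation*}
\int e^\varphi\,dm_t\le e^{tz(\varphi)}
\qquad\text{and}\qquad
\int e^\varphi\,d\nu_t\le Q_t\big(\zs(\varphi)\big)\,e^{t\zs(\varphi)}.
\end{equation*}
\end{lemma}

\begin{proof}
Given $\epsilon>0$, there is $M$ with $q_j\le Me^{(c+\epsilon)j}$ for
all $j$, so $1\le Q_t(c)\le M(t+1)e^{\epsilon t}$. If
$\zeta>z(\varphi)$, then $\sum_{s\ge1}e^{-\zeta s}\int
e^\varphi\,d\alpha_s\le1$ by (\ref{defz}), and induction on
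(\ref{renewal}) gives $\int e^\varphi\,dm_t\le e^{\zeta t}$. Let
$\zeta\downarrow z(\varphi)$. The last bound follows by summing against
the $q_j$, since $z\le\zs$.
\end{proof}

We also need Fekete's lemma in the following form. If
$b_t\in[0,+\infty]$ satisfies $b_{t+t'}\ge b_tb_{t'}$ and is positive
for all $t\ge t_o$, then
\begin{equation}
\liminf_{t\uparrow\infty}\frac1t\ln b_t=\sup_{t\ge1}\frac1t\ln b_t>-\infty.
\label{fekete}
\end{equation}
Indeed, fix $s\ge1$ with $b_s>0$, write a large $t$ as $ns+\rho$ with
$t_o\le\rho<t_o+s$, and use $b_t\ge b_s^nb_\rho$.

\subsection{The lower large deviation bound}
\label{sec:lower}

Call a continuous function $h:\rew\to(0,+\infty)$ {\it superharmonic}
for a Borel measure $\kappa$ on $\rew$ if $\int
h(y+x)\,\kappa(dx)\le h(y)$ for all $y\in\rew$. The next lemma replaces
such a function by an exponential.

\begin{lemma}
\label{lem:average}
Let $h:\rew\to(0,+\infty)$ be such that $\ln h$ is $k$-Lipschitz. There
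is $\varphi\in\rew^\star$ with $\|\varphi\|\le k$ such that $\int
e^\varphi\,d\kappa\le1$ for every measure $\kappa$ for which $h$ is
superharmonic.
\end{lemma}

\begin{proof}
Let $u_1,u_2,\ldots$ be dense in $\rew$. For a function $f$ on $\rew$,
denote by $\langle f(y)\rangle_n$ its arithmetic mean at
$y=l_1u_1+\cdots+l_nu_n$ as $(l_1,\ldots,l_n)$ runs over
$\{1,\ldots,n\}^n$. Put
\begin{equation*}
g_x(y):=\ln h(y+x)-\ln h(y)
\qquad\text{and}\qquad
\varphi_n(x):=\langle g_x(y)\rangle_n.
\end{equation*}
The functions $\varphi_n$ are $k$-Lipschitz and vanish at $0$. By a
diagonal argument, a subsequence converges at every $u_i$, hence
everywhere, to a $k$-Lipschitz function $\varphi$.

We have $g_{x+u}(y)=g_u(y)+g_x(y+u)$ and $|g_x|\le k\|x\|$. For $i\le
n$ it follows that
\begin{equation*}
\big|\varphi_n(x+u_i)-\varphi_n(u_i)-\varphi_n(x)\big|
=\big|\langle g_x(y+u_i)-g_x(y)\rangle_n\big|\le\frac{2k\|x\|}{n},
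\end{equation*}
because the sum over $l_i$ telescopes. So
$\varphi(x+u_i)=\varphi(x)+\varphi(u_i)$ for all $x$ and $i$. Being
continuous, $\varphi$ is additive and therefore linear.

If $h$ is superharmonic for $\kappa$, then Jensen's inequality gives
\begin{equation*}
\int e^{\varphi_n(x)}\,\kappa(dx)\le
\bigg\langle\int\frac{h(y+x)}{h(y)}\,\kappa(dx)\bigg\rangle_n\le1,
\end{equation*}
and Fatou's lemma gives $\int e^\varphi\,d\kappa\le1$.
\end{proof}

The following proposition is the main step of the paper.

\begin{proposition}
\label{prop:smooth}
For every $w\in\rew$ and $k\ge0$,
\begin{equation}
\liminf_{t\uparrow\infty}\frac1t\ln\int e^{-k\|x-tw\|}\,\nu_t(dx)
\ge\inf_{\|\varphi\|\le k}\big\{\zi(\varphi)-\varphi(w)\big\}.
\label{smooth}
\end{equation}
\end{proposition}

\begin{proof}
Let $r:=e^{\etai}\in[0,1]$, with the convention $0^0:=1$. For integers
$\tau,j,t\ge0$ and $y\in\rew$ define
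\begin{equation*}
f_{\tau,j}(y):=r^j\int e^{-k\|y+x-(\tau+j)w\|}\,m_\tau(dx),
\qquad
b_t:=\max_{\tau+j=t}f_{\tau,j}(0),
\end{equation*}
and let $\beta:=\liminf_{t\uparrow\infty}(1/t)\ln b_t$. For each
$\epsilon>0$ there is $c>0$ such that $q_j\ge ce^{-\epsilon j}r^j$ for
all $j\ge0$. This is trivial if $r=0$; otherwise all $q_j$ are positive
and it follows from the definition of $\etai$. The integral in
(\ref{smooth}) is therefore at least $ce^{-\epsilon t}b_t$, so the
left-hand side of (\ref{smooth}) is at least $\beta$. It now suffices
to find, for each real $\zeta>\beta$, a functional $\varphi$ with
$\|\varphi\|\le k$ and $\zi(\varphi)\le\zeta+\varphi(w)$.

By (\ref{super}) and the triangle inequality,
$f_{\tau+\tau',j+j'}(0)\ge f_{\tau,j}(0)f_{\tau',j'}(0)$, whence
$b_{t+t'}\ge b_tb_{t'}$. Also $b_t\ge f_{t,0}(0)>0$ for large $t$,
since $m_t\ne0$. Thus $b_t\le e^{\beta t}$ for all $t$ by
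(\ref{fekete}). Consequently, the Green function
\begin{equation*}
h(y):=\sum_{\tau,j\ge0}e^{-\zeta(\tau+j)}f_{\tau,j}(y)
\end{equation*}
satisfies $1\le h(0)\le\sum_{t\ge0}(t+1)e^{(\beta-\zeta)t}<+\infty$.
The triangle inequality gives $h(y)\le e^{k\|y-y'\|}h(y')$ for all $y$
and $y'$, so $\ln h$ is finite and $k$-Lipschitz.

The definition of $f_{\tau,j}$ and the renewal equation
(\ref{renewal}) yield, for $j\ge1$ and for $\tau\ge1$ respectively,
\begin{equation*}
f_{\tau,j}(y)=rf_{\tau,j-1}(y-w)
\qquad\text{and}\qquad
f_{\tau,j}(y)=\sum_{s=1}^\tau\int f_{\tau-s,j}(y+x-sw)\,\alpha_s(dx).
\end{equation*}
Keeping in $h$ only the terms with $j\ge1$, or only those with
$\tau\ge1$, we get
\begin{equation*}
h(y)\ge re^{-\zeta}h(y-w)
\qquad\text{and}\qquad
h(y)\ge\sum_{s\ge1}e^{-\zeta s}\int h(y+x-sw)\,\alpha_s(dx).
\end{equation*}
In other words, $h$ is superharmonic for both $re^{-\zeta}\delta_{-w}$
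and $\sum_{s\ge1}e^{-\zeta s}\alpha_s*\delta_{-sw}$. Lemma
\ref{lem:average} provides a single $\varphi$ with $\|\varphi\|\le k$
such that
\begin{equation*}
re^{-\zeta-\varphi(w)}\le1
\qquad\text{and}\qquad
\sum_{s\ge1}e^{-[\zeta+\varphi(w)]s}\int e^\varphi\,d\alpha_s\le1.
\end{equation*}
The first inequality says that $\etai\le\zeta+\varphi(w)$. By
(\ref{defz}), the second implies $z(\varphi)\le\zeta+\varphi(w)$.
\end{proof}

Proposition \ref{prop:smooth} with $k=0$ and lemma \ref{lem:moment}
with $\varphi=0$ control the normalizing constant:
\begin{equation}
\zi(0)\le\liminf_{t\uparrow\infty}\frac1t\ln\nu_t(\rew)
\le\limsup_{t\uparrow\infty}\frac1t\ln\nu_t(\rew)\le\zs(0).
\label{mass}
\end{equation}
Large values of $k$ give the lower bound. We write $tA:=\{tu:u\in A\}$.

\begin{proposition}
\label{prop:open}
If $G$ is open, then
$\liminf_{t\uparrow\infty}(1/t)\ln\nu_t(tG)\ge-\inf_G\Ji$.
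\end{proposition}

\begin{proof}
Let $G$ contain the open ball of center $w$ and radius $\delta>0$. The
integral in (\ref{smooth}) is at most $\nu_t(tG)+e^{-k\delta
t}\nu_t(\rew)$, and the right-hand side of (\ref{smooth}) is at least
$-\Ji(w)$. In view of (\ref{mass}),
\begin{equation*}
-\Ji(w)\le\max\Big\{\liminf_{t\uparrow\infty}\frac1t\ln\nu_t(tG),\ \zs(0)-k\delta\Big\}.
\end{equation*}
Let $k\uparrow\infty$ and take the supremum over $w\in G$.
\end{proof}

\subsection{The upper large deviation bound}
\label{sec:upper}

Convex sets are handled through the following standard fact.

\begin{lemma}
\label{lem:bary}
If a Borel probability measure $\pi$ is carried by a bounded subset of
a set $F\in\Conv$, then the Bochner integral $w:=\int u\,\pi(du)$
belongs to $F$.
\end{lemma}

\begin{proof}
Suppose that $w\notin F$. If $F$ is open or closed, the Hahn--Banach
theorem gives $\varphi\in\rew^\star$ with $\varphi<\varphi(w)$ on $F$,
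contradicting $\int\varphi\,d\pi=\varphi(w)$. If $\dim\rew<\infty$, let
$A$ be an affine subspace of least dimension with $\pi(A)=1$. Then
$w\in A$, and separating $w$ from $F\cap A$ gives a nonconstant affine
function $f$ on $A$ with $f\le f(w)$ on $F\cap A$. As $\int
f\,d\pi=f(w)$, the smaller subspace $\{f=f(w)\}$ carries $\pi$, again a
contradiction.
\end{proof}

\begin{proposition}
\label{prop:upper}
The bound $\limsup_{t\uparrow\infty}(1/t)\ln\nu_t(tF)\le-\inf_F\Js$
holds in each of the following cases:
\begin{enumerate}[{\upshape(i)}]
\item $F$ is compact;
\item $F$ is closed and {\upshape(\ref{moment})} is satisfied;
\item $F\in\Conv$, and either the model is the CPM or
  $\inf_{\rew^\star}\zs>-\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a real $\lambda<\inf_F\Js$. The open sets
$D_\varphi:=\{u\in\rew:\varphi(u)-\zs(\varphi)>\lambda\}$, with
$\varphi\in\dom z$, cover $F$. Markov's inequality and lemma
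\ref{lem:moment} give
\begin{equation*}
\nu_t(tD_\varphi)\le Q_t\big(\zs(\varphi)\big)e^{-\lambda t}=e^{-\lambda t+o(t)}.
\end{equation*}
Since $\lambda$ is arbitrary, the bound follows whenever finitely many
of these sets cover $F$. This settles (i).

In case (ii), every $\varphi$ with $\|\varphi\|\le\xi$ lies in $\dom
z$, because increasing $\zeta$ by $a>0$ divides the finite expectation
in (\ref{moment}) by at least $e^a$. Choose a basis
$\varphi_1,\ldots,\varphi_d$ of $\rew^\star$ with
$\|\varphi_i\|\le\xi$. The part of $F$ outside the $2d$ sets
$D_{\pm\varphi_i}$ is closed and bounded, hence compact. So $F$ again
has a finite subcover.

In case (iii), put $\bar Q_t:=\sup_{\varphi\in\dom
z}Q_t(\zs(\varphi))$. In the CPM, $\bar Q_t=1$. Otherwise
$c:=\inf_{\rew^\star}\zs$ is a real number with $c\ge\etas$, and $\bar
Q_t\le Q_t(c)=e^{o(t)}$. Fix $t\ge1$ and a bounded Borel set
$B\subseteq F$ with $\nu_t(tB)>0$. Let $w$ be the mean of $x/t$ under
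$\nu_t(dx)$ conditioned on $tB$, so that $w\in F$ by lemma
\ref{lem:bary}. For all $\varphi\in\dom z$, Jensen's inequality and
lemma \ref{lem:moment} give
\begin{equation*}
\nu_t(tB)\,e^{t\varphi(w)}\le\int_{tB}e^\varphi\,d\nu_t\le\bar Q_t\,e^{t\zs(\varphi)}.
\end{equation*}
Optimizing over $\varphi$ yields $\nu_t(tB)\le\bar
Q_te^{-t\Js(w)}\le\bar Q_te^{-t\inf_F\Js}$. Let $B$ increase to $F$.
\end{proof}

\subsection{Theorems \ref{th1}, \ref{th2}, and \ref{th3} point by point}
\label{sec:points}

In either model the probability that $W_t/t\in A$ is
$\nu_t(tA)/\nu_t(\rew)$. By (\ref{mass}), proposition \ref{prop:open}
gives the lower bound for open sets with rate $\Ji+\zs(0)$, and
proposition \ref{prop:upper} gives the upper bound in cases (i)--(iii)
with rate $\Js+\zi(0)$.

In the CPM we have $\zi=\zs=z$, so both rates equal $I$. This proves
parts (b) and (c) of theorem \ref{th1}. In the PM with $\ells=-\infty$
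both rates again equal $I$, and $\inf_{\rew^\star}\zs=z(0)-I(0)$ is
finite when $I(0)<+\infty$. This proves theorem \ref{th2}. In the PM
with $\ells>-\infty$ the rates are $\Ii$ and $\Is$, and
$\inf_{\rew^\star}\zs\ge\ells>-\infty$. This proves parts (b) and (c)
of theorem \ref{th3}.

Each of $I$, $\Ii$, and $\Is$ is the supremum of a nonempty family of
continuous affine functions. It is therefore convex, lower
semicontinuous, and nowhere $-\infty$. Part (c) of theorem \ref{th1}
with $F=\rew$ gives $\inf_\rew I\le0$, so $I$ is finite at some point.
So are $\Ii$ and $\Is$, which are bounded above by $I$ plus a constant.
This proves part (a) of theorems \ref{th1} and \ref{th3} and completes
the proof. \qed

\begin{remark}
Propositions 1.1 and 1.2 of \cite{Z}, on cumulant generating functions,
were not needed above, but they follow from Section \ref{sec:common}.
Fix $\varphi\in\rew^\star$ and put $b_t:=\int e^\varphi\,dm_t$. By
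(\ref{super}), identity (\ref{fekete}) applies; call its value $\beta$.
For $\zeta>\beta$ the sum $\Sigma:=\sum_{t\ge0}b_te^{-\zeta t}$ is
finite, and (\ref{renewal}) gives $\Sigma=1+E\Sigma$, where $E$ is the
expectation in (\ref{defz}). Hence $E<1$, and so $z(\varphi)\le\beta$.
Together with lemma \ref{lem:moment}, this shows that
\begin{equation*}
z(\varphi)=\lim_{t\uparrow\infty}\frac1t\ln\Ex\big[U_te^{\varphi(W_t)+H_t}\big]
=\sup_{t\ge1}\frac1t\ln\Ex\big[U_te^{\varphi(W_t)+H_t}\big].
\end{equation*}
In particular $z$ is convex by H\"older's inequality and lower
semicontinuous by Fatou's lemma. In the PM we have
$\Ex[e^{\varphi(W_t)+H_t}]=\int e^\varphi\,d\nu_t\ge b_t\vee q_t$. By
this and lemma \ref{lem:moment}, the lower and upper limits of
$(1/t)\ln\Ex[e^{\varphi(W_t)+H_t}]$ lie between $z(\varphi)\vee\elli$
and $z(\varphi)\vee\ells$.
\end{remark}

\end{document}
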